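# Charged black holes with free mass and charges in Gauss–Bonnet theory coupled to a constrained scalar field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known hairy black holes of ghost-free $f(\mathcal G)$ gravity were obtained by choosing a metric and reconstructing the couplings, so their mass and charges appear in the action. We show that, for arbitrary couplings, the time-dependent spherically symmetric equations with a Maxwell field reduce to one ordinary differential equation. For a linear Gauss–Bonnet coupling this gives closed-form black holes with $g_{tt}g_{rr}=-1$. Their mass, electric charge, magnetic charge and scalar hair are independent integration constants of a single action, and all fields are analytic across the future horizon. Under explicit nondegeneracy and falloff assumptions, no other coupling admits a static, asymptotically flat metric with a time-dependent scalar, apart from Reissner–Nordström. We derive a first law and a Smarr relation, and prove nonlinear stability in spherical symmetry for the asymptotically flat family with timelike scalar gradient. Its axial sector has no ghost or gradient instability. In contrast, every smooth nonextremal black hole with a static scalar has a spherical perturbation that grows at a rate equal to the surface gravity.

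## I. Introduction

Black holes (BHs) are observed over many orders of magnitude in mass, and they provide the main strong-field tests of general relativity (GR). An alternative theory has to describe all of them with the same action. It therefore needs a family of solutions in which the mass and the charges can be varied at fixed couplings.

A much studied extension of GR couples a scalar field to the Gauss–Bonnet (GB) invariant $\mathcal G$ [1,2]. Nojiri, Odintsov and Oikonomou [3] removed the ghost of $f(\mathcal G)$ gravity by imposing a mimetic constraint [4,5] on this scalar. A static scalar cannot obey the constraint on both sides of a horizon, which led to a modified constraint containing a function that changes sign [6].

With that modification, Nashed and Nojiri constructed BHs with several horizons [7]. Nashed [8] added electric and magnetic charges and obtained a metric with $r^{-6}$ and $r^{-9}$ corrections to Reissner–Nordström. He studied its thermodynamics and tested its stability through geodesic deviation. Nojiri and Odintsov then extended the construction to a prescribed static spherical metric [9]. In these works the scalar is static and the couplings are computed from the metric. Changing the mass thus changes the theory. In Ref. [8], moreover, the couplings are given by nested integrals.

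We let the scalar depend on time. Linear time dependence was used by Babichev and Charmousis [10], and scalars that generate geodesic flows appear in Refs. [11,12]. Exact solutions with primary hair are known in other theories [13,14]. In mimetic gravity without the GB term, however, a static metric with such a scalar forces the Lagrange multiplier to vanish. The geometry is then that of GR, and the perturbations may be strongly coupled [15]. We find that the GB term removes this obstruction. To our knowledge, the solutions below are the first exact BHs of this theory that differ from those of GR and have free mass and charges.

Section II presents the theory.

Section III derives the general spherical solution, the closed-form BHs and their uniqueness.

Section IV treats horizons and thermodynamics.

Section V studies stability under perturbations of the fields, for the new solutions and for those with a static scalar.

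Section VI summarizes the results and their limits.

## II. A brief account of ghost-free $f(\mathcal G)$ theory

In signature $(-+++)$ the action is

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big\{R+h(\xi)\mathcal G-2V(\xi)-\lambda\big[\partial_\mu\xi\partial^\mu\xi-W(\xi)\big]-F_{\mu\nu}F^{\mu\nu}\Big\}. \tag{1}
$$

Up to normalizations, this is the action of Ref. [8], with $W=-\mu^4/\omega$ and the cosmological constant included in $V$. The field equations are $(\nabla\xi)^2=W$, the Maxwell equations, and

$$
\frac14\delta^{\mu\mu_1\mu_2\mu_3}_{\nu\nu_1\nu_2\nu_3}\,C^{\nu_1}{}_{\mu_1}R^{\nu_2\nu_3}{}_{\mu_2\mu_3}
=V\delta^\mu_\nu-\lambda\nabla^\mu\xi\nabla_\nu\xi-2F^{\mu\beta}F_{\nu\beta}+\frac12\delta^\mu_\nu F_{\beta\gamma}F^{\beta\gamma}, \tag{2}
$$

where

$$
C_{\mu\nu}=g_{\mu\nu}-4\nabla_\mu\nabla_\nu h .
$$

For constant $h$ the left side of Eq. (2) is $-G^\mu{}_\nu$. The tensor $C$ is the effective metric familiar from scalar–GB gravity [16]. The scalar equation is

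$$
2\nabla_\mu(\lambda\nabla^\mu\xi)+\lambda W_\xi+h_\xi\mathcal G-2V_\xi=0. \tag{3}
$$

By diffeomorphism invariance, it follows from the other equations wherever $d\xi\ne0$.

Where $W\neq0$, a redefinition of $\xi$ and $\lambda$ sets $W=-\sigma$ with $\sigma=\pm1$. The gradient of the scalar is timelike for $\sigma=1$, which is the original constraint of Ref. [3].

## III. Charged spherically symmetric solutions in four dimensions

### A. The general solution

We use the scalar as a coordinate, $\xi=\tau$, and label its gradient lines by $x$. The constraint gives

$$
ds^2=\sigma\left(-d\tau^2+X^2dx^2\right)+r^2d\Omega^2, \tag{4}
$$

where $X$ and $r$ depend on $(\tau,x)$. A dot denotes $\partial_\tau$ at fixed $x$.

The spherical Maxwell field is

$$
F=\frac{q_e}{r^2}\,X\,dx\wedge d\tau+q_m\sin\theta\,d\theta\wedge d\varphi .
$$

It contributes $Q^2r^{-4}\,\mathrm{diag}(1,1,-1,-1)$ to the right side of Eq. (2), where $Q^2=q_e^2+q_m^2$. Define

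$$
p(\tau)=4\sigma\dot h,\qquad Z=r+p\dot r,\qquad E=\frac{\partial_xr}{X},\qquad B=1-(\nabla r)^2=1+\sigma(\dot r^2-E^2).
$$

The tensor $C^\mu{}_\nu$ is diagonal, with entries

$$
C_\tau=1+\dot p,\qquad C_x=1+p\frac{\dot X}{X},\qquad C_\theta=C_\varphi=\frac Zr. \tag{5}
$$

We assume throughout that $Z\ne0$, since the effective metric degenerates otherwise.

The curvatures $K_{\mu\nu}=R^{\mu\nu}{}_{\mu\nu}$ (no sum) are

$$
K_{\tau x}=\frac{\sigma\ddot X}{X},\qquad K_{\tau\theta}=\frac{\sigma\ddot r}{r},\qquad K_{x\theta}=\frac{\sigma(\dot r\dot X-\partial_xE)}{rX},\qquad K_{\theta\varphi}=\frac B{r^2}.
$$

The remaining independent component is $R^{\tau\theta}{}_{x\theta}=\sigma X\dot E/r$. Each diagonal entry on the left of Eq. (2) is the cyclic sum of $C_iK_{jk}$ over the other three directions.

The $(\tau,x)$ component of Eq. (2) is

$$
Z\dot E=0. \tag{6}
$$

The $(x,x)$ component is

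$$
\mathcal F\equiv(1+\dot p)B+2\sigma Z\ddot r-r^2V-\frac{Q^2}{r^2}=0. \tag{7}
$$

The $(\theta,\theta)$ component is

$$
\mathcal LX=(1+\dot p)\,\partial_xE,\qquad
\mathcal L\equiv\partial_\tau Z\partial_\tau+\ddot r-\sigma\Big(rV-\frac{Q^2}{r^3}\Big). \tag{8}
$$

The $(\tau,\tau)$ component only determines the multiplier:

$$
\sigma\lambda=C_xK_{\theta\varphi}+2C_\theta K_{x\theta}-V-\frac{Q^2}{r^4}. \tag{9}
$$

Equation (6) gives $E=E(x)$, so Eq. (7) is an ordinary differential equation on each gradient line. Varying $r$ and $E$ in it gives the identity

$$
\delta\mathcal F=2\sigma\big[\mathcal L\,\delta r-(1+\dot p)E\,\delta E\big]. \tag{10}
$$

Take $\delta=\partial_x$ and use $\partial_xr=EX$. Then

$$
\partial_x\mathcal F=2\sigma E\big[\mathcal LX-(1+\dot p)\partial_xE\big],
$$

so Eq. (8) follows from Eq. (7) when $E\ne0$. We have proved the following.

**Result 1.** *For arbitrary $h$ and $V$, the spherical solutions with $W$, $Z$ and $\partial_xr$ nonzero are locally exactly the following. Choose a nonzero function $E(x)$ and a family $r(\tau,x)$ of solutions of Eq. (7), and set*

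$$
X=\frac{\partial_xr}{E},\qquad
\lambda=\frac{\sigma}{r^2\partial_xr}\,\partial_x\Big(ZB-\frac{r^3V}{3}+\frac{Q^2}{r}\Big). \tag{11}
$$

*If instead $\partial_xr\equiv0$, then $r(\tau)$ solves Eq. (7) with $E=0$, and $X$ solves the linear equation $\mathcal LX=0$.*

This extends the Lemaître–Tolman–Bondi solution [17] to the theory (1). Configurations with a static scalar, as in Refs. [7–9], belong to the special sector $E=0$.

### B. Black holes with equal metric potentials

Consider the theory

$$
W=-\sigma,\qquad h=\frac{\sigma\alpha}{4}\,\xi,\qquad V=\Lambda, \tag{12}
$$

where $\alpha$ is a length. Then $p=\alpha$. Put $w=-\dot r>0$, so that $Z=r-\alpha w$, and define

$$
\mathcal P=rB+\frac{2\sigma\alpha}{3}(E^3-w^3)+\frac{Q^2}{r}-\frac{\Lambda r^3}{3}.
$$

Its partial derivatives are

$$
\partial_w\mathcal P=2\sigma wZ,\qquad \partial_r\mathcal P=B-\frac{Q^2}{r^2}-\Lambda r^2 .
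$$

Hence $\dot{\mathcal P}=\dot r\,\mathcal F$, and Eq. (7) integrates to

$$
\mathcal P(r,w,E(x))=2m(x). \tag{13}
$$

The time-dependent problem is thereby solved by one quadrature.

Now take $m$ and $E>0$ constant. Then $w=w(r)$, and we may define $r(\tau,x)$ by $\int dr/w=x-\tau$. This gives $X=w/E$ and

$$
ds^2=\sigma\Big[-d\tau^2+\frac{(dr+w\,d\tau)^2}{E^2}\Big]+r^2d\Omega^2. \tag{14}
$$

Set $b=1-B=\sigma(E^2-w^2)$. The substitution $\tau=\sigma(Et+\int w\,dr/b)$ makes Eq. (14) diagonal. With a prime for $d/dr$, Eq. (13) implies

$$
Zb'=1-b-\frac{Q^2}{r^2}-\Lambda r^2, \tag{15}
$$

and Eq. (11) becomes $\sigma\lambda r^2=-\alpha w'B$. We arrive at the main solution.

**Result 2.** *The theory (12) has the solutions*

$$
ds^2=-b\,dt^2+\frac{dr^2}{b}+r^2d\Omega^2,\qquad
\xi=\sigma\Big(Et+\int\frac{w}{b}\,dr\Big),\qquad
\lambda=\frac{\alpha(1-b)\,b'}{2r^2w}, \tag{16}
$$

*where $w=\sqrt{E^2-\sigma b}$ and*

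$$
\boxed{\;b-\frac{2\sigma\alpha}{3r}\Big[E^3-(E^2-\sigma b)^{3/2}\Big]
=f(r)\equiv1-\frac{2m}{r}+\frac{q_e^2+q_m^2}{r^2}-\frac{\Lambda r^2}{3}\;} \tag{17}
$$

*The constants $m,q_e,q_m,E$ are independent and do not occur in the action. In the coordinates (14), all fields are analytic wherever $r>0$, $w>0$ and $Z\ne0$, including at zeros of $b$.*

Equation (17) is the cubic

$$
w^2-\frac{2\alpha}{3r}w^3=\Delta,\qquad \Delta\equiv E^2-\frac{2\alpha E^3}{3r}-\sigma f .
$$

For $\alpha>0$, a root with $w>0$ and $Z>0$ exists precisely where $0<\Delta<r^2/(3\alpha^2)$. It is

$$
w=\frac r\alpha\left\{\frac12-\sin\left[\frac13\arcsin\Big(1-\frac{6\alpha^2\Delta}{r^2}\Big)\right]\right\}. \tag{18}
$$

For $\alpha\to0$ the metric reduces to Reissner–Nordström–(anti-)de Sitter.

The scalar equation, which we have not used, gives an independent check. For Eq. (16) one has $\nabla^r\xi=\sigma w$ and $\mathcal G=4r^{-2}[(b-1)b']'$. Therefore

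$$
2\nabla_\mu(\lambda\nabla^\mu\xi)=\frac{\sigma\alpha}{r^2}\big[(1-b)b'\big]'=-h_\xi\mathcal G,
$$

as Eq. (3) requires.

### C. Uniqueness

We now show that both the equal metric form and the linear coupling are forced. Return to arbitrary $h$ and $V$. Suppose that the metric is

$$
ds^2=-A(r)dt^2+\frac{dr^2}{b(r)}+r^2d\Omega^2,\qquad A,b>0,
$$

and that $W$, $Z$, $\partial_t\xi$ and $\partial_r\xi$ do not vanish.

The constraint gives $E^2=\dot r^2+\sigma b=(b/A)(\partial_t\tau)^2$. The gradient lines of $\tau$ are geodesics, so $\partial_t\tau$ is conserved along them. So is $E$, by Eq. (6). Since $\dot r\ne0$, the ratio $b/A$ is constant, and rescaling $t$ gives $A=b$.

Assume further that the level sets of the scalar reach infinity, so that $(\tau,r)$ ranges over $I\times(R,\infty)$ for an interval $I$. Assume also that

$$
B=1-b=\frac{2M}{r}+O(r^{-1-\epsilon}),\qquad M\neq0,\quad 0<\epsilon\le1, \tag{19}
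$$

and that this expansion may be differentiated twice.

Regard $u=\dot r$ as a function of $(\tau,r)$. Conservation of $E$ gives $\ddot r=\sigma B'/2$. This relation and Eq. (7) read

$$
\partial_\tau u\big|_r+u\,\partial_ru=\frac\sigma2B', \tag{20}
$$

$$
p\,uB'=\frac{Q^2}{r^2}-(rB)'+r^2V-\dot pB. \tag{21}
$$

On an interval where $p\ne0$, solve Eq. (21) for $u$ at large $r$ and insert it in Eq. (20).

1. If $V(\tau)\neq0$, then $u\simeq-Vr^4/(2Mp)$. The term $u\,\partial_ru$ grows as $r^7$, while the others are $O(r^4)$. Hence $V=0$.
2. Now $u=(\dot p/p)r+O(r^{1-\epsilon})$. The terms of order $r$ give $\ddot p=0$.
3. With $\dot p$ constant, $u=g(r)/p(\tau)$ for some function $g$. Equation (20) becomes $g(g'-\dot p)=\sigma p^2B'/2$. Its left side is independent of $\tau$, so $p$ is constant.

By continuity, $p$ is either a nonzero constant $\alpha$ on all of $I$ or identically zero. In the second case, Eqs. (19) and (21) give $V=0$ and the Reissner–Nordström metric.

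In the first case, Eq. (21) is $ZB'=Q^2/r^2-B$. If $B'$ vanished on an interval, this equation would force $Q=0$ and $B\equiv0$, contrary to $M\neq0$. Equation (21) therefore shows that $u$ depends only on $r$. The conserved quantities $E$ and $m$ are then functions of $r$ alone, and hence constants.

**Result 3.** *Under the assumptions of this subsection, $V=0$ and $h$ is linear in the normalized scalar on $I$. Either $h$ is constant and the metric is Reissner–Nordström, or the solution is (16)–(17) with $\Lambda=0$, up to shifts and reflections of $t$ and $\xi$.*

## IV. Physical properties of the black holes

### A. Horizons and asymptotics

The left side of Eq. (17) vanishes at $b=0$, and its derivative with respect to $b$ is $Z/r$. Suppose that $\sigma=1$, $\Lambda>0$, and $f$ has three simple positive zeros. Take a compact interval in $r>0$ around them, and choose $E^2>\max f$ on it. For small $|\alpha|$, the implicit function theorem gives an analytic solution there, whose zeros are exactly those of $f$. Three horizons, the number found in Ref. [8], thus occur for an open set of masses and charges in one theory.

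From now on we take the solution (16) with $\sigma=1$ and $\Lambda=0$. Reality of $w$ at infinity requires $E\ge1$. Write $w_\infty=\sqrt{E^2-1}$, and choose

$$
r_+>\max(|Q|,\alpha E),\qquad 2m=r_++\frac{Q^2}{r_+}. \tag{22}
$$

By Eq. (15), the inequality says exactly that $Z>0$ and $b'>0$ at the horizon $r_+$, where $w=E$. No smallness of $\alpha$ is assumed.

To continue the solution outward, put $Y=B-Q^2/r^2$. Then

$$
B'=-\frac YZ,\qquad Y'=-\frac YZ+\frac{2Q^2}{r^3},\qquad Y(r_+)>0 .
$$

As long as the solution exists with $Z>0$, we have $Y\ge Y(r_+)\exp(-\int_{r_+}^r dr/Z)>0$. Thus $B$ and $w$ decrease, and

$$
w^2=w_\infty^2+B\ge Y,\qquad Z\ge\min(r,\,r-\alpha E)>0 .
$$

It follows that $\partial_w\mathcal P=2wZ$ stays away from zero on bounded intervals, and the solution extends to all $r\ge r_+$.

By Eq. (13), $rB$ is bounded. Hence $b\to1$, $w\to w_\infty$ and $rB\to2M$, where

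$$
M=\frac{r_+}{2}+\frac{Q^2}{2r_+}-\frac\alpha3\,(E^3-w_\infty^3) \tag{23}
$$

is the ADM mass. It is positive by Eq. (22), because

$$
0<\tfrac23(E^3-w_\infty^3)=\int_0^1\sqrt{E^2-b}\,db\le E .
$$

The eigenvalues (5) are

$$
C_\tau=1,\qquad C_x=1+\frac{\alpha Y}{2wZ},\qquad C_\theta=\frac Zr. \tag{24}
$$

They are clearly positive for $\alpha\geq0$. For $\alpha<0$, the bounds $Y\le w^2$ and $Z>|\alpha|w$ give $C_x>1/2$.

**Result 4.** *For every real $\alpha$, every $E\ge1$ and all parameters obeying Eq. (22), the solution is an asymptotically flat BH of positive mass (23). On $r\ge r_+$, the function $b$ increases from $0$ to $1$, the eigenvalues of $C^\mu{}_\nu$ are positive, and $\lambda$ has the sign of $\alpha$.*

At large distance,

$$
b=1-\frac{2M}{r}+\frac{Q^2-2\alpha w_\infty M}{r^2}+O(r^{-3})\qquad(E>1),
$$

$$
b=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{2\alpha(2M)^{3/2}}{3r^{5/2}}+O(r^{-7/2})\qquad(E=1).
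$$

For $\alpha\neq0$, the constant $E$ changes the metric at fixed mass and charges, so it is a primary hair.

### B. Thermodynamics

Let $y=1-Q^2/r_+^2$ and $Z_+=r_+-\alpha E$. The temperature and the heat capacity at fixed $q_e,q_m,E$ are

$$
T=\frac{b'(r_+)}{4\pi}=\frac{y}{4\pi Z_+},\qquad
\frac{\partial M}{\partial T}=\frac{2\pi Z_+^2\,y}{2Q^2Z_+/r_+^3-y}.
$$

Differentiating Eq. (23) gives the first law

$$
dM=T\,dS+\Phi_e\,dq_e+\Phi_m\,dq_m+\Psi\,dE+\mathcal A\,d\alpha, \tag{25}
$$

with

$$
S=\pi Z_+^2,\qquad \Phi_{e,m}=\frac{q_{e,m}}{r_+},\qquad
\Psi=\alpha\Big[\frac y2-E(E-w_\infty)\Big],\qquad
\mathcal A=\frac{Ey}{2}-\frac{E^3-w_\infty^3}{3}.
$$

Substitution verifies the Smarr relation

$$
M=2TS+\Phi_eq_e+\Phi_mq_m+\mathcal A\alpha. \tag{26}
$$

For $d\alpha=0$, Eq. (25) compares solutions of the same action.

Here $S$ is defined by integrating the first law, which fixes it only up to a function of $E$ and $\alpha$. It differs from Wald's expression [18], $S_W=\pi r_+^2+4\pi h$, which depends on time. Indeed, in terms of $v=t+\int dr/b$,

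$$
\xi=Ev-\int\frac{dr}{E+w},
$$

so $dS_W/dv=\pi\alpha E$. The dust with stress tensor $\lambda\,\partial_\mu\xi\,\partial_\nu\xi/8\pi$ carries energy through the horizon at the rate

$$
\tfrac12\lambda r_+^2E^2=\pi\alpha ET=T\,\frac{dS_W}{dv}.
$$

The influx is balanced exactly by the GB part of $S_W$. This explains how the area can stay constant although $\lambda\ne0$.

## V. Stability of the solutions

Geodesic deviation, used in Ref. [8], tests particle orbits on a fixed geometry. Here we perturb the fields themselves.

### A. Nonlinear spherical perturbations

Fix a BH of Result 4 and mark its quantities by a subscript $0$. Choose $r_0<r_+$ so close to $r_+$ that $w_0$ is positive and decreasing, and $Z_0>0$, on $[r_0,\infty)$. Since $M>0$ and $Z_0/r\to1$, there is a constant $c>0$ with $w_0^2\ge c/r$ and $Z_0\ge cr$ on this interval.

Label the gradient lines by their initial radius, $r(0,x)=x\ge r_0$. By Result 1, nearby spherical initial data with the same charges consist of two free smooth functions, $m(x)$ and $E(x)$. Let

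$$
\varepsilon=\sup_{x\ge r_0}\Big(|m-m_0|+x|\partial_xm|+x|E-E_0|+x^2|\partial_xE|\Big). \tag{27}
$$

At fixed $r$, Eq. (13) gives

$$
d\ln w=\frac{dm+E(r-\alpha E)\,dE}{w^2Z}. \tag{28}
$$

The denominator has a positive lower bound, uniform in $r$, as long as $w/w_0$ is close to $1$. Integrate Eq. (28) along the segment from $(m_0,E_0)$ to $(m(x),E(x))$. For small $\varepsilon$, the root continues along the whole segment, and uniformly for $r_0\le r\le x$,

$$
w(r,x)=w_0(r)\,[1+O(\varepsilon)],\qquad \partial_x\ln w(r,x)=O(\varepsilon/x).
$$

The line $x$ reaches the radius $r$ at the time $\tau(r,x)=\int_r^x ds/w(s,x)$. Using $w_0(s)\ge w_0(x)$ for $s\le x$, we find

$$
\frac{\partial\tau}{\partial x}=\frac1{w(x,x)}-\int_r^x\frac{\partial_x\ln w}{w}\,ds=\frac{1+O(\varepsilon)}{w_0(x)}>0. \tag{29}
$$

For each $r\ge r_0$, the map $x\mapsto\tau$ is therefore a diffeomorphism from $[r,\infty)$ onto $[0,\infty)$. Moreover, $\partial_xr|_\tau=w\,\partial\tau/\partial x\ge1-O(\varepsilon)$, so gradient lines never cross. The metric is Eq. (14), with $w$ and $E$ evaluated at $x(\tau,r)$. The boundary $r=r_0$ remains spacelike, and the lines leave the region through it.

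It remains to control $\lambda$. At fixed $r$,

$$
d(ZB)=2\,dm-2\alpha E(E-w)\,dE-\alpha B\,dw .
$$

By Eq. (11), $\lambda$ therefore differs from its stationary value with parameters $(m(x),E(x))$ by $O(\varepsilon/(xr^2))$. Finally, $x(\tau,r)\to\infty$ as $\tau\to\infty$. This proves the following.

**Result 5.** *For sufficiently small $\varepsilon$, the full nonlinear solution is smooth on $\tau\ge0$, $r\ge r_0$, with $w/w_0-1$ and $E-E_0$ uniformly $O(\varepsilon)$. If $m(x)\to m_\infty$, the metric and the multiplier converge on compact radial intervals to the BH with parameters $(m_\infty,E_0)$. If $m$ and $E$ are constant for large $x$, this BH is reached after a finite time $\tau$.*

### B. Axial perturbations

Axial perturbations have $\delta\xi=\delta\lambda=0$. They are known to destabilize many BHs with time-dependent scalars [19,20].

By spherical symmetry we may take them to be axisymmetric. They then amount to $d\varphi\to d\varphi+a$, where $a$ is a one-form on the space with coordinates $(\tau,r,\theta)$. Put $\rho=r\sin\theta$. The Appendix shows that, for $Q=0$, the linearized equations are

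$$
d\big(\rho^3\,C\cdot{*da}\big)=0, \tag{30}
$$

with the three-dimensional Hodge dual. Hence $\rho^3C\cdot{*da}=d\chi$ for a potential $\chi$, and $d^2a=0$ becomes

$$
\nabla_i\big[\rho^{-3}(C^{-1})^{ij}\partial_j\chi\big]=0. \tag{31}
$$

For $Q\ne0$ the minimally coupled Maxwell perturbation mixes with $a$, but only through terms with at most one derivative. The two-derivative terms are still governed by $C$ and $g$. Their coefficients have the same signs as in GR, because the eigenvalues (24) are positive.

For $Q=0$ and $\alpha>0$ we can also exclude growing modes of finite wavelength. For $\ell\ge2$, write

$$
\chi=\psi\,\sin^4\theta\,P_\ell''(\cos\theta),\qquad D=\frac{E^2}{C_x}-w^2,\qquad \tilde t=\tau-\int\frac wD\,dr .
$$

Equation (31) becomes

$$
\frac{E^2}{r^2C_xD}\,\partial_{\tilde t}^2\psi=\partial_r\Big(\frac D{r^2}\partial_r\psi\Big)-\frac{(\ell-1)(\ell+2)}{r^3Z}\,\psi. \tag{32}
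$$

The function $C_xD=b-\alpha wB/(2Z)$ has positive derivative, since $b$ and $Z$ increase while $w$ and $B$ decrease. It is negative at $r_+$ and tends to $1$. It thus has one simple zero $r_g>r_+$, which is the horizon for these waves.

Consider a mode $\psi=e^{s\tilde t}\psi_s(r)$ with $\operatorname{Re}s>0$, regular at $r_g$ in the coordinates $(\tau,r)$ and decaying at infinity. Regularity makes $\psi_s$ vanish as a power of $r-r_g$. Multiplying Eq. (32) by $\bar\psi_s$ and integrating therefore produces no boundary terms:

$$
s^2\int_{r_g}^\infty\frac{E^2|\psi_s|^2}{r^2C_xD}\,dr
=-\int_{r_g}^\infty\Big[\frac D{r^2}|\psi_s'|^2+\frac{(\ell-1)(\ell+2)}{r^3Z}|\psi_s|^2\Big]dr .
$$

A nonzero mode would have $s^2<0$, which contradicts $\operatorname{Re}s>0$.

**Result 6.** *Every BH of Result 4 is free of axial ghost and gradient instabilities on $r\geq r_+$. For $Q=0$ and $\alpha>0$, it has no exponentially growing axial mode with $\ell\ge2$.*

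### C. Solutions with a static scalar

Finally, take arbitrary couplings and a static BH with $\xi=\xi(r)$. Suppose that the fields and couplings are smooth at a nondegenerate event horizon, and that $d\xi\ne0$ on the future horizon. We work in the adjacent exterior region where $W$ and $Z$ are nonzero.

In Eq. (4) we then have $\sigma=-1$, $x=t$, $X=N(\tau)$ and $E=0$, where $\tau$ is the proper distance from the horizon. Smoothness means that $r$, $h$ and $V$ are even in $\tau$, while $N$ and $p$ are odd. The surface gravity is $\kappa=\dot N(0)>0$, and $Z(0)=r(0)>0$.

For any function $\eta(t)$, set

$$
\delta\xi=0,\qquad \delta r=\eta N,\qquad \delta E=\partial_t\eta .
$$

This respects the definition of $E$ and Eq. (6). It also solves the linearization of Eq. (7), by Eq. (10) and $\mathcal LN=0$. The linearization of Eq. (8) is

$$
\mathcal L\,\delta X=(1+\dot p)\,\partial_t^2\eta-U\eta,
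$$

$$
U=\partial_\tau\big[(N+p\dot N)\dot N\big]+N\ddot N+\Big(V+\frac{3Q^2}{r^4}\Big)N^2 .
$$

Let $n_1$ and $n_2$ solve $\mathcal Ln_1=\kappa^2(1+\dot p)-U$ and $\mathcal Ln_2=1+\dot p$, with zero value and derivative at $\tau=0$. Then

$$
\delta X=\eta\,n_1+(\partial_t^2\eta-\kappa^2\eta)\,n_2 \tag{33}
$$

completes the solution, with $\delta\lambda$ given by Eq. (9).

The function $U$ is even and $U(0)=\kappa^2(1+\dot p(0))$. The source for $n_1$ is thus even and $O(\tau^2)$, so $n_1$ is even and $O(\tau^4)$.

Choose a smooth $\eta$ that vanishes for $t\le0$ and equals $e^{\kappa t}$ for $t\ge1$. In the Kruskal coordinates $x_\pm=\tau e^{\pm\kappa t}$, the perturbation near the future horizon is

$$
\delta r=\frac N\tau\,x_+,\qquad
-2N\delta X\,dt^2=-\frac{Nn_1}{2\kappa^2\tau^5}\,x_+\,(x_-dx_+-x_+dx_-)^2 . \tag{34}
$$

Both coefficients are smooth even functions of $\tau$, and hence smooth functions of $\tau^2=x_+x_-$. The metric perturbation is therefore smooth up to the future horizon. So is the perturbation of the multiplier in Eq. (1), because Eq. (2) expresses $\delta\lambda\,\nabla^\mu\xi\nabla_\nu\xi$ through smooth quantities and $d\xi\neq0$. Since $\delta r$ is evaluated at fixed $\xi$, it is gauge invariant.

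**Result 7.** *Every such BH has a spherical linear perturbation that vanishes for $t\le0$, is smooth up to the future horizon, and grows as $e^{\kappa t}$.*

This covers the nonextremal BHs of Refs. [7–9] whenever their couplings are smooth at the event horizon. The mechanism is that one level set of the scalar must be null, and an outgoing null surface displaced from the horizon moves away exponentially.

The perturbation travels along the spacelike gradient lines of the scalar and does not decay on slices of constant $t$. In an asymptotically flat background, however, it has bounded radial support on every ingoing light cone. On early cones it is confined to an arbitrarily thin layer at the horizon.

## VI. Conclusion and discussion

We have reduced the spherical sector of the charged ghost-free GB theory to the ordinary differential equation (7). For a linear coupling it yields the family (16)–(17), with four free constants in one action. The family needs no potential, and it crosses the horizon with the original mimetic constraint. For a time-dependent scalar, the equal metric form assumed in Ref. [8] follows from the field equations, and asymptotic flatness selects the linear coupling.

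The asymptotically flat BHs with timelike scalar gradient obey a first law, are nonlinearly stable in spherical symmetry, and have no axial ghost or gradient instability. BHs with a static scalar admit the growing perturbation (34).

We have not proved stability against all perturbations. Nonspherical polar modes remain open, as do axial modes of finite wavelength when $Q\ne0$ or $\alpha<0$. We also make no claim that the interior is regular, since the solution may end there at $r=0$, $w=0$ or $Z=0$. A Hamiltonian derivation of the entropy in Eq. (25) and a rotating extension are left for future work.

## Appendix: The axial equation

Write the perturbed metric as $\gamma_{ij}dx^idx^j+\rho^2(d\varphi+a)^2$. Let $H=da$, and let $\nabla$ be the connection of $\gamma$. In an orthonormal frame with $e^4=\rho(d\varphi+a)$, the connection forms are

$$
\omega_{4i}=\frac{\nabla_i\rho}{\rho}\,e^4+\frac\rho2H_{ij}e^j,\qquad
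\omega_{ij}=\omega_{ij}^{(\gamma)}-\frac\rho2H_{ij}e^4 .
$$

To first order in $a$, only the components with a single index $4$ change:

$$
R_{ijk4}=-\frac{1}{2\rho^2}\nabla_k(\rho^3H_{ij})+\frac32H_{[ij}\nabla_{k]}\rho,\qquad
C_{j4}=2\rho H_{jk}\nabla^kh .
$$

The $(i,4)$ component of the left side of Eq. (2) is a constant multiple of

$$
\epsilon^{ijk}\epsilon_{lmn}\big(C^l{}_4R^{mn}{}_{jk}+2C^l{}_jR^{mn}{}_{k4}\big). \tag{A1}
$$

The term $H_{[ij}\nabla_{k]}\rho$ drops out because $C_{ij}$ is symmetric. The Ricci identity gives

$$
\epsilon^{ijk}\nabla_kC^l{}_j=2\epsilon^{ijk}R^l{}_{qjk}\nabla^qh .
$$

Any two 2-forms in three dimensions obey $\epsilon_{lmn}(H^{mn}J^l{}_q+J^{mn}H^l{}_q)=0$. Apply this to $J^{mn}=\epsilon^{ijk}R^{mn}{}_{jk}$ at fixed $i$. The first term of Eq. (A1) becomes $-\rho\,\epsilon^{ijk}\epsilon_{lmn}H^{mn}\nabla_kC^l{}_j$, and Eq. (A1) equals

$$
-\rho^{-2}\epsilon^{ijk}\nabla_k\big(\rho^3C^l{}_j\,\epsilon_{lmn}H^{mn}\big).
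$$

The potential and the multiplier do not contribute to the $(i,4)$ component. For $Q=0$ the Maxwell stress tensor is of second order, and Eq. (30) follows.

## References

[1] P. Kanti, N. E. Mavromatos, J. Rizos, K. Tamvakis and E. Winstanley, Phys. Rev. D **54**, 5049 (1996).

[2] T. P. Sotiriou and S.-Y. Zhou, Phys. Rev. Lett. **112**, 251102 (2014).

[3] S. Nojiri, S. D. Odintsov and V. K. Oikonomou, Phys. Rev. D **99**, 044050 (2019).

[4] A. H. Chamseddine and V. Mukhanov, JHEP **11** (2013) 135.

[5] E. A. Lim, I. Sawicki and A. Vikman, JCAP **05** (2010) 012.

[6] S. Nojiri and G. G. L. Nashed, Phys. Lett. B **830**, 137140 (2022).

[7] G. G. L. Nashed and S. Nojiri, arXiv:2207.13915.

[8] G. G. L. Nashed, *Charged solution with equal metric ansatz in Gauss-Bonnet theory coupled to scalar field*, arXiv:2408.01476.

[9] S. Nojiri and S. D. Odintsov, arXiv:2410.11530.

[10] E. Babichev and C. Charmousis, JHEP **08** (2014) 106.

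[11] S. Mukohyama, Phys. Rev. D **71**, 104019 (2005).

[12] C. Charmousis, M. Crisostomi, R. Gregory and N. Stergioulas, Phys. Rev. D **100**, 084020 (2019).

[13] A. Bakopoulos, C. Charmousis, P. Kanti, N. Lecoeur and T. Nakas, arXiv:2310.11919.

[14] C. Charmousis, P. G. S. Fernandes and M. Hassaine, arXiv:2504.13084.

[15] A. Allahyari, C. Donio, M. A. Gorji, R. Gorji and J. T. Firouzjaee, arXiv:2606.31274.

[16] H. S. Reall, Phys. Rev. D **103**, 084027 (2021).

[17] G. Lemaître, Ann. Soc. Sci. Bruxelles A **53**, 51 (1933); R. C. Tolman, Proc. Natl. Acad. Sci. USA **20**, 169 (1934); H. Bondi, Mon. Not. R. Astron. Soc. **107**, 410 (1947).

[18] R. M. Wald, Phys. Rev. D **48**, R3427 (1993).

[19] H. Ogawa, T. Kobayashi and T. Suyama, arXiv:1510.07400.

[20] K. Takahashi and T. Suyama, arXiv:1610.00432.
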